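\documentclass[a4paper,11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm,latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}

\begin{document}

\title{A short proof of Brendle's glueing theorem for instantons near a Cayley submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $M$ be a closed $8$-manifold with a $Spin(7)$-structure $\Omega$, which may have torsion. The operator
\[P_+ \varphi = \frac{1}{4} \, (\varphi + *(\Omega \wedge \varphi))\]
projects $2$-forms orthogonally onto a bundle $\Lambda_+^2 TM$ of rank $7$. Connections with $P_+ F_A = 0$ are called $\Omega$-anti-self-dual instantons. We write $H_+^2(M)$ for the cokernel of $P_+ d: \Omega^1(M) \to \Omega_+^2(M)$.

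These instantons are central to the programme of S. K. Donaldson and R. P. Thomas \cite{DT}. G. Tian \cite{Ti} showed that, for closed $\Omega$, their energy can concentrate only along Cayley cycles, and C. Lewis \cite{Le} gave an example where it does. S. Brendle \cite{Br1} reduced the construction of instantons concentrating along a given Cayley submanifold to a balancing condition on that submanifold. T. Walpuski \cite{Wa2} later proved an existence theorem which allows more general bubbles and backgrounds. It requires $\Omega$ to be torsion-free and the limiting data to be unobstructed solutions of the limiting equations.

The purpose of this paper is to give a short proof of Brendle's theorem. We begin with the notation needed to state it.

Let $S \subset M$ be a closed Cayley submanifold. At each $x \in S$ there is an adapted frame $\{e_i, e_i^\perp: 1 \leq i \leq 4\}$. It identifies both $TS_x$ and $NS_x$ with the quaternions $\HH$, with $e_1 = 1$ and $e_1^\perp = 1$, in such a way that
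\[\Omega = \text{vol} + \text{vol}^\perp - \sum_{m=1}^3 \sigma_m \wedge \sigma_m^\perp.\]
Here $\sigma_m$ and $\sigma_m^\perp$ are the K\"ahler forms of left multiplication by the three imaginary units. Adapted frames are related by the maps $(h,w) \mapsto (q_0 h \bar{q}_1, q_0 w \bar{q}_2)$, where $q_0,q_1,q_2$ are unit quaternions \cite{HL}. We identify a $2$-form $\varphi$ with the endomorphism $u \mapsto i_u \varphi$. Then $\Lambda_+^2 NS$ and $\Lambda_-^2 NS$ consist of the left and right multiplications by imaginary quaternions, respectively. We read $e_i \otimes e_k^\perp$ as the map $h \mapsto h_i \, e_k^\perp$, and $e_i \otimes e_k^\perp \otimes e_l^\perp$ as the map $(h,z) \mapsto h_i z_l \, e_k^\perp$. The bundles $V$ and $W$ of \cite{Br1} are then
\[V = \{h \mapsto hq: q \in \HH\}, \qquad W = \{(h,z) \mapsto hqz: q \in \HH\}.\]

Glueing data $(v,\lambda,J,\omega)$ consist of a normal vector field $v$, a function $\lambda > 0$ on $S$, and an $SU(2)$-structure $(J,\omega)$ on $NS$. Together with a small number $\varepsilon > 0$ they determine an approximate solution $A$, which on each normal fibre is the basic instanton with centre $\varepsilon v$ and scale $\varepsilon \lambda$ (see Section 3). Let $\theta$ be the $\Lambda_+^2 NS$-valued $1$-form for which $\nabla' = \nabla + \theta$ preserves $(J,\omega)$. Let $\alpha$ be the torsion of $\Omega$, that is, the $\Lambda_+^2 TM$-valued $1$-form with $\nabla_X \Omega = \sum_{k=1}^8 i_{e_k} \alpha(X) \wedge i_{e_k} \Omega$ in any orthonormal frame. We use the components
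\[\theta_{i,kl} = \langle \theta(e_i) \, e_k^\perp, e_l^\perp \rangle, \qquad \alpha_{ik,l} = \langle e_i, \alpha(e_l^\perp) \, e_k^\perp \rangle.\]
Summing over repeated indices, we put
\begin{align*}
&s_0 = (\nabla_i v_k + \alpha_{ik,l} \, v_l) \, e_i \otimes e_k^\perp, \\
&t_0 = (\lambda^{-1} \, \nabla_i \lambda \, \delta_{kl} + \theta_{i,kl} + \alpha_{ik,l}) \, e_i \otimes e_k^\perp \otimes e_l^\perp, \\
&\Xi_0(v,\lambda,J,\omega) = 4 \, (\proj_V s_0, \proj_W t_0).
\end{align*}

\begin{theorem}
\label{main}
Assume that $H_+^2(M) = 0$, and fix $0 < \gamma < 1$ and $0 < \delta < 1 - \gamma$. There are maps $\Xi_\varepsilon$, $\varepsilon > 0$, from glueing data of class $\CC^{2,\gamma}$ to sections of $V \oplus W$ of class $\CC^\gamma$, with the following properties.

(i) For all glueing data satisfying
\begin{equation}
\label{bounds}
\|v\|_{\CC^{1,\gamma}(S)}, \ \|\lambda\|_{\CC^{1,\gamma}(S)}, \ \|(J,\omega)\|_{\CC^{1,\gamma}(S)} \leq K, \qquad \inf \lambda \geq K^{-1},
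\end{equation}
we have
\[\|\Xi_\varepsilon(v,\lambda,J,\omega) - \Xi_0(v,\lambda,J,\omega)\|_{\CC^\gamma(S)} \leq C \, \varepsilon^\delta.\]

(ii) Whenever $\Xi_\varepsilon(v,\lambda,J,\omega) = 0$, there is an $\Omega$-anti-self-dual instanton $\tilde{A}$ near the approximate solution $A$. With $K$ as in (\ref{bounds}), it satisfies
\[|\tilde{A} - A| \leq C \, \varepsilon^2 \, (\varepsilon + \dist(\cdot,S))^{-2}.\]

The constant $C$ depends only on $M$, $\Omega$, $S$, $\gamma$, $\delta$ and $K$.
\end{theorem}

Theorem 1.1 of \cite{Br1} is the case $\delta = \frac{1}{32}$. The H\"older exponent is not specified there, but the proof needs $\gamma < \frac{1}{32}$ (see \cite[Proposition 4.6]{Br1}). Here $\delta = \frac{1}{32}$ is allowed for every $\gamma < \frac{31}{32}$. As in \cite{Br1}, the content of the theorem concerns small $\varepsilon$. For $\varepsilon \leq \varepsilon_0(K)$ we construct a connection $\tilde{A}$ from any data satisfying (\ref{bounds}), and we show that
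\begin{equation}
\label{reduction}
F_{\tilde{A}} + *(\Omega \wedge F_{\tilde{A}}) = -\iota \, \Xi_\varepsilon(v,\lambda,J,\omega).
\end{equation}
Here $\iota$ is an explicit injective linear map, whose image consists of the zero modes of the instantons in the normal fibres.

The proof in \cite{Br1} inverts the linearized operator on the fibrewise orthogonal complement of these zero modes. This takes a solvability theory on $\RR^8$, developed in \cite{Br2}, a parametrix patched together at several scales, and estimates for the projection and for its interaction with the parametrix. The analysis in \cite{Wa2} also splits off the zero modes. Two observations allow us to omit these steps.

First, after an explicit algebraic correction of $A$, the entire leading error is $-\iota \, \Xi_0$. We leave this term in the equation and solve only for the remainder. The remainder is so small that supremum norms suffice, and no cancellation is needed in the estimate for $\Xi_\varepsilon - \Xi_0$. Second, (\ref{reduction}) does not call for an orthogonality condition. We may add to the linearized operator any term with values in the image of $\iota$, and a suitable term makes it invertible on the whole space. The resulting operator has index zero, so a single a priori estimate is all we need.

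Several ingredients are borrowed. The approximate solutions and the Weitzenb\"ock formula on $\RR^8$ come from \cite{Br1}; we rederive them in the quaternionic notation of \cite{At}. In the absence of torsion, the fact that the leading error is a zero mode appears in \cite{Br1} and underlies the Fueter equation of \cite{DS,Ha,Wa2}. The ansatz $a = D_A^* \varphi$ is due to C. H. Taubes \cite{Ta}. Adding a projection onto a finite-dimensional kernel is a familiar form of the Lyapunov--Schmidt reduction (see \cite{Si}), and we use a fibrewise variant. Weighted estimates are proved by blow-up in \cite{Br1,Br2,PR,Wa1}, among other places. The results we use without proof are the linear algebra of $Spin(7)$, standard elliptic theory, and the classical four-dimensional facts stated in Section 2.

In Section 2, we prove a Liouville theorem for the modified operator on $\RR^8$.

In Section 3, we correct the approximate solution and compute its error.

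In Section 4, we invert the modified operator on $M$, uniformly in $\varepsilon$.

In Section 5, we solve (\ref{reduction}) and deduce Theorem \ref{main}.

\section{The model operator on $\RR^8$}

Write $\RR^8 = E \oplus E^\perp = \HH \oplus \HH$, with coordinates $(x,y)$ and with $\Omega$ as above. We regard a linear map $X: E \to E^\perp$ as the mixed $2$-form with values $\langle Xh,w \rangle$ for $h \in E$, $w \in E^\perp$. The formula for $\Omega$ gives
\begin{equation}
\label{splitting}
\Lambda_+^2 \RR^8 = \text{span} \, \{\sigma_m - \sigma_m^\perp\} \oplus V, \qquad (\proj_V X)(h) = \frac{1}{4} \, h \sum_{i=1}^4 \bar{e}_i \, X(e_i).
\end{equation}
Hence $\varphi \in \Lambda_+^2 \RR^8$ is determined by the coefficients $g = (g_1,g_2,g_3)$ of the forms $\sigma_m - \sigma_m^\perp$ and by the $1$-form $b = \varphi(e_1,\cdot)|_{E^\perp}$. We write $\varphi = (g,b)$. Note that $|\varphi|^2 = 4 \, |g|^2 + 4 \, |b|^2 = 4 \, |i_{e_1} \varphi|^2$. Since $Spin(7)$ is transitive on $S^7$, polarization yields
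\begin{equation}
\label{symbol}
4 \, P_+(u \wedge i_u \varphi) = |u|^2 \, \varphi \qquad \text{for } u \in \RR^8, \ \varphi \in \Lambda_+^2 \RR^8.
\end{equation}
For $X: E \to E^\perp$, let $\kappa(X)$ be the mixed $2$-form with values in $\Im \HH$ given by
\[\kappa(X)(h,w) = 2 \, \Im(\overline{Xh} \; w).\]

\begin{lemma}
\label{algebra}
(i) We have $P_+ \kappa(X) = \kappa(\proj_V X)$.

(ii) For each $t \in E \otimes E^\perp \otimes E^\perp$ there is a unique linear map $\beta: E \to \Im \HH$ such that
\[\proj_V \big ( t(\cdot,z) + z \, \beta(\cdot) \big ) = (\proj_W t)(\cdot,z) \qquad \text{for all } z \in E^\perp.\]
It depends linearly on $t$, and it vanishes if $t(h,z) = q(h) \, z$ for a linear map $q: E \to \HH$.
\end{lemma}

\begin{proof}
(i) The component of $\kappa(X)$ along a unit vector $q \in \Im \HH$ is the mixed form belonging to $h \mapsto 2 \, (Xh) \, q$. By (\ref{splitting}), $\proj_V$ commutes with right multiplication by $q$.

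(ii) The map $z \mapsto q z q'$ has trace $4 \Re q \, \Re q'$. Therefore the sixteen tensors $t_{ij}(h,z) = h \bar{e}_i z e_j$ form an orthogonal basis of $V \otimes E^\perp$. Those with $j = 1$ span $W$. Write the projection of $t$ to $V \otimes E^\perp$ as $\sum c_{ij} \, t_{ij}$. By (\ref{splitting}), the required identity holds if and only if $\beta(e_i) = -4 \sum_{j \geq 2} c_{ij} \, e_j$. If $t(h,z) = q(h) \, z$, then (\ref{splitting}) shows that $c_{ij} = 0$ for $j \geq 2$.
\end{proof}

From now on, $0 < \nu < 1$ is fixed. In this section $v \in \HH$ and $\lambda > 0$ are constants, and $z = y - v$. The basic instanton and its curvature are
\[B = \frac{\Im(\bar{z} \, dz)}{\lambda^2 + |z|^2}, \qquad F_B = \frac{\lambda^2 \, d\bar{z} \wedge dz}{(\lambda^2 + |z|^2)^2}.\]
The form $F_B$ is anti-self-dual on $E^\perp$. For a $1$-form $b$ on $E^\perp$ with values in $\Im \HH$, let $\DD b = (D_B^* b, \sqrt{2} \, (D_B b)^+)$. The four-dimensional Weitzenb\"ock formulae \cite[Chapter 6]{FU} state that, on $E^\perp$,
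\begin{equation}
\label{four}
\DD \DD^* = \nabla_B^* \nabla_B, \qquad (\DD^* \DD b)_k = \nabla_B^* \nabla_B b_k - 2 \sum_{l=1}^4 [F_{B,kl},b_l].
\end{equation}
The next lemma is classical (cf. \cite{AHS}). We recall the argument, since we assume very little decay.

\begin{lemma}
\label{kernel}
The solutions of $\DD b = 0$ with $|b| = O(|y|^{-\nu})$ at infinity are the forms $F_B(q + q'z,\cdot)$ with $q,q' \in \HH$.
\end{lemma}

\begin{proof}
The vector field $Y = q + q'z$ is conformal. Hence $D_B \, i_Y F_B$, which is the covariant Lie derivative of $F_B$, is anti-self-dual. Moreover $D_B^* \, i_Y F_B = 0$, because $D_B^* F_B = 0$ and the skew part of $\nabla Y$ is self-dual. This gives eight independent solutions.

The complexification of $\DD$ consists of two copies of the Dirac operator on negative spinors, coupled to the adjoint bundle. The connection $B$ extends to $S^4$. By conformal invariance, a harmonic spinor of size $O(|y|^{-\nu})$ becomes a harmonic spinor on $S^4 \setminus \{\infty\}$ of size $O(\dist(\cdot,\infty)^{\nu-3})$. The singularity is removable, since cutting off a test spinor at distance $\tau$ from $\infty$ causes an error $O(\tau^\nu)$. On $S^4$, the Lichnerowicz formula excludes positive harmonic spinors. By the index theorem, the negative ones form a space whose dimension is the second Chern number of the complexified adjoint bundle, namely $4$. So there are at most eight independent solutions.
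\end{proof}

\begin{lemma}
\label{weitzenboeck}
On $\RR^8$ we have $4 \, P_+ D_B D_B^* (g,b) = (\nabla_B^* \nabla_B \, g, \, -\Delta_x b + \DD^* \DD b)$.
\end{lemma}

\begin{proof}
In $D_B D_B^* \varphi = -\sum_{k,l=1}^8 e_k \wedge i_{e_l} \nabla_{B,k} \nabla_{B,l} \varphi$, split the second derivatives into their symmetric and skew parts. By (\ref{symbol}),
\[4 \, P_+ D_B D_B^* \varphi = \nabla_B^* \nabla_B \varphi - 2 \, P_+ \sum_{k,l=1}^4 e_k^\perp \wedge [F_{B,kl}, i_{e_l^\perp} \varphi].\]
In the last sum, each component of $F_B$ acts on $2$-forms as an infinitesimal right multiplication of $E^\perp$. This action annihilates $\sigma_m - \sigma_m^\perp$ and preserves $V$. So the sum equals $(0,b')$ with $b_k' = \sum_l [F_{B,kl},b_l]$, and (\ref{four}) applies.
\end{proof}

For $\xi = (s,t) \in V \oplus W$ and $\varphi \in \Omega_+^2(\RR^8,\Im \HH)$, we define $\iota \xi \in \Omega_+^2(\RR^8,\Im \HH)$ and $\iota^\dagger \varphi: E \to V \oplus W$ by
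\[\iota \xi = \frac{\lambda^2 \, \kappa(s + t(\cdot,z))}{(\lambda^2 + |z|^2)^2}, \qquad \langle \iota^\dagger \varphi(x),\xi \rangle = \int_{|y| \leq 1} \langle \varphi(x,y),\iota \xi \rangle \, dy.\]
If $s(h) = hq$ and $t(h,z) = hq'z$, then $\iota \xi = (0,F_B(q + q'z,\cdot))$. Thus $\iota$ parametrizes the kernel in Lemma \ref{kernel}, and $\iota^\dagger \iota$ is a constant positive definite matrix.

\begin{proposition}
\label{liouville}
Let $\varphi \in \Omega_+^2(\RR^8,\Im \HH)$ be a weak solution of
\[4 \, P_+ D_B D_B^* \varphi + \iota \iota^\dagger \varphi = 0\]
with $|\varphi| + |\nabla_B \varphi| \leq C \, (1 + |y|)^{-\nu}$. Then $\varphi = 0$.
\end{proposition}

\begin{proof}
For any metric connection over $\RR^8$ and any smooth section $u$,
\begin{equation}
\label{mean}
\nabla^* \nabla u = 0 \ \text{ and } \ |u| \leq C \, |y|^{-\nu} \quad \Longrightarrow \quad u = 0.
\end{equation}
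Indeed, $|u|^2$ is subharmonic, and its mean over a ball of radius $R$ is $O(R^{-2\nu})$.

Since $\iota \iota^\dagger \varphi$ is as regular as $\varphi$, elliptic regularity shows that $\varphi = (g,b)$ is smooth. Lemma \ref{weitzenboeck} gives $\nabla_B^* \nabla_B \, g = 0$, so $g = 0$. Now apply $\DD$ to the equation for $b$. This annihilates the term $\iota \iota^\dagger \varphi$, and by (\ref{four}) what remains is
\[0 = (-\Delta_x + \DD \DD^*) \, \DD b = \nabla_B^* \nabla_B \, \DD b \qquad \text{on } \RR^8.\]
Hence $\DD b = 0$ by (\ref{mean}). By Lemma \ref{kernel}, $\varphi = \iota \xi$ for a bounded function $\xi: E \to V \oplus W$, and the equation becomes $-\Delta \xi + \iota^\dagger \iota \, \xi = 0$. Since $\iota^\dagger \iota$ is positive definite, the Fourier transform of $\xi$ vanishes.
\end{proof}

\section{The approximate solutions and their error}

We consider glueing data of class $\CC^{2,\gamma}$ satisfying (\ref{bounds}). Constants may depend on $K$, and $\varepsilon$ is small in terms of $K$. Put $r = \dist(\cdot,S)$ and $\rho = \varepsilon + r$. Choose $r_0 > 0$ so that the normal exponential map gives coordinates $x \in S$, $y \in NS_x$ on $\{r \leq 4r_0\}$. Let $\chi$ be a fixed cut-off function, equal to $1$ for $r \leq r_0$ and to $0$ for $r \geq 2r_0$. We set
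\[z = y - \varepsilon v, \qquad \mu = \varepsilon \lambda \chi, \qquad f = \frac{\mu^2}{\mu^2 + |z|^2}.\]
Then $\mu^2 + |z|^2$ is comparable to $\rho^2$, and $f \leq C \varepsilon^2 \rho^{-2}$.

The $SU(2)$-structure makes $NS$ a left quaternionic line bundle, which we pull back to the tube. We compute in $SU(2)$-frames, completed to adapted frames. An imaginary quaternion $q$ stands for the element $u \mapsto -uq$ of $\mathfrak{su}(NS) = \Lambda_-^2 NS$. If $\Gamma$ is the connection form of $\nabla'$, so that $\nabla' u = du - u \, \Gamma$, then the approximate solution has the connection form
\begin{equation}
\label{connection}
A = \Gamma + \frac{\Im(\bar{z} \, \nabla' z)}{\mu^2 + |z|^2} = f \, \Gamma + (1 - f) \, \frac{\Im(\bar{z} \, dz)}{|z|^2}.
\end{equation}
For $r \leq r_0$ this is the connection of \cite[Section 3]{Br1}. (The term containing $\nabla \lambda$ there is zero, as $\Im(\bar{z} z) = 0$.) The form $\Im(\bar{z} \, dz)/|z|^2$ describes the flat connection for which $z/|z|$ is parallel. Using this section, we extend the bundle and $A$ trivially to the rest of $M$.

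In index-free notation, the tensors in the introduction are
\begin{equation}
\label{tensors}
\begin{aligned}
&s_0(h) = \nabla_h v - (\alpha(v) \, h)^\perp, \\
&t_0(h,z) = (\lambda^{-1} \, \nabla_h \lambda - \theta(h)) \, z - (\alpha(z) \, h)^\perp.
\end{aligned}
\end{equation}
Let $\beta$ be the $\Lambda_-^2 NS$-valued $1$-form on $S$ which Lemma \ref{algebra} associates with $t_0$. The first term of $t_0$ is a left multiplication, so $\beta$ depends only on $\alpha$. In particular, it is smooth and independent of the glueing data. We define
\[\hat{\nabla} = \nabla' + \beta, \qquad \hat{A} = A + f \beta.\]
Thus $\hat{A}$ is given by (\ref{connection}) with $\hat{\nabla}$ in place of $\nabla'$. The curvature $\hat{C}$ of $\hat{\nabla}$ takes values in $\Lambda_-^2 NS$. As $\Lambda_+^2 NS$ and $\Lambda_-^2 NS$ are commuting ideals, $\hat{C}$ is the $\Lambda_-^2 NS$-part of the curvature of $\nabla + \beta$. So it too is independent of the glueing data.

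\begin{lemma}
\label{curvature}
Let $\eta = \hat{\nabla} z - z \, \mu^{-1} \, d\mu$. Where $\mu > 0$, we have
\[F_{\hat{A}} = f \, \hat{C} + \frac{\mu^2 \, \bar{\eta} \wedge \eta}{(\mu^2 + |z|^2)^2}.\]
In the trivialization given by $z/|z|$, the connection form of $\hat{A}$ is $O(\varepsilon^2 \rho^{-3})$ on the set $\{r \geq (2K+1) \, \varepsilon\}$.
\end{lemma}

\begin{proof}
By continuity we may assume $z \neq 0$. Split $\bar{z} \eta/|z|^2 = \zeta_0 + \zeta$ into real and imaginary parts. Then $\zeta_0 = d \log(|z|/\mu)$, so $df = -2f(1-f) \, \zeta_0$. The connection $\hat{A}$ is $\hat{\nabla} + (1-f) \, \zeta$. The flat connection is $\hat{\nabla} + \zeta$, whence $\hat{C} + d^{\hat{\nabla}} \zeta + \zeta \wedge \zeta = 0$. Therefore
\begin{align*}
F_{\hat{A}}
&= \hat{C} + (1-f) \, d^{\hat{\nabla}} \zeta - df \wedge \zeta + (1-f)^2 \, \zeta \wedge \zeta \\
&= f \, \hat{C} + f(1-f) \, (2 \, \zeta_0 \wedge \zeta - \zeta \wedge \zeta).
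\end{align*}
The last bracket equals $(\zeta_0 - \zeta) \wedge (\zeta_0 + \zeta) = \bar{\eta} \wedge \eta/|z|^2$. Finally, $\hat{A}$ differs from the flat connection by $-f\zeta$, and $|\zeta| \leq C/|z|$.
\end{proof}

The metric connection $\nabla - \alpha$ on $TM$ preserves $\Omega$. We use its parallel transport along normal geodesics to identify $TM_{(x,y)}$ with $TS_x \oplus NS_x$. Then $P_+$ does not depend on $y$. For a section $\xi = (s,t)$ of $V \oplus W$, we define
\[\iota \xi = \frac{\mu^2 \, \kappa(\varepsilon s + t(\cdot,z))}{(\mu^2 + |z|^2)^2},\]
extended by zero. This is a section of $\Lambda_+^2 TM$ with values in the adjoint bundle. It does not depend on the frame, and it vanishes only if $\xi = 0$.

\begin{proposition}
\label{error}
The remainder $R = 4 \, P_+ F_{\hat{A}} + \iota \, \Xi_0$ satisfies $|R| \leq C \, \varepsilon^2 \rho^{-2}$.
\end{proposition}

\begin{proof}
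For $r \geq r_0$ both terms are $O(\varepsilon^2)$, since $\mu$ and $\mu \eta$ are $O(\varepsilon)$. Let $r \leq r_0$. Consider a unit vector $u$ at $(x,y)$ which corresponds to $(h,w) \in TS_x \oplus NS_x$. Write $u$ as the velocity of a curve $(x(\tau),y(\tau))$. Let $h'$ be the velocity of $x(\tau)$, and let $w'$ be the covariant derivative of $y(\tau)$ in $NS$.

The vector $u$ is the value at time $1$ of a Jacobi field $Y$ along the geodesic with initial velocity $y$. Here $Y(0) = h'$, the vector $Y'(0) - w'$ is tangent to $S$ and of size $O(r)$, and $Y'' = O(r^2)$. Hence Levi-Civita transport takes $u$ to a vector at $x$ with tangential part $h' + O(r)$ and normal part $w' + O(r^2)$. By the definition of our identification, this vector is also $(1 + \alpha(y))(h + w) + O(r^2)$. By (\ref{splitting}), the normal block of $\alpha(y)$ is left multiplication by an imaginary quaternion $q = O(r)$. Thus
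\[h' = h + O(r), \qquad w' = (1 + q) \, w + (\alpha(y) \, h)^\perp + O(r^2).\]
We insert this into
\[\eta(u) = w' - \varepsilon \, \nabla_{h'} v + \theta(h') \, z - z \, \beta(h') - \lambda^{-1} \, \nabla_{h'} \lambda \; z.\]
Using $y = z + \varepsilon v$ and (\ref{tensors}), we find
\[\eta(u) = (1 + q) \, w - Xh + O(\rho^2), \qquad X = \varepsilon s_0 + t_0(\cdot,z) + z \, \beta(\cdot) = O(\rho).\]
Regarding $w$ as an $\HH$-valued $1$-form, we conclude that
\[\bar{\eta} \wedge \eta = |1 + q|^2 \, \bar{w} \wedge w - \kappa(X) + O(\rho^2).\]
The form $\bar{w} \wedge w$ is anti-self-dual on $NS_x$, so $P_+$ annihilates it. By Lemma \ref{algebra} and the choice of $\beta$,
\[P_+ \kappa(X) = \kappa \big ( \varepsilon \proj_V s_0 + (\proj_W t_0)(\cdot,z) \big ).\]
Lemma \ref{curvature} now gives $4 \, P_+ F_{\hat{A}} = -\iota \, \Xi_0 + O(\varepsilon^2 \rho^{-2})$.
\end{proof}

\section{A uniform estimate for the modified linear operator}

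We use the weighted supremum norms $\|u\|_k = \sup \rho^k \, |u|$, $k \in \RR$. In what follows, $\varphi$ and $\psi$ are sections of $\Lambda_+^2 TM$ with values in the adjoint bundle. Define a section $\iota^\dagger \varphi$ of $V \oplus W$ by
\begin{equation}
\label{adjoint}
\langle \iota^\dagger \varphi(x),\xi \rangle = \varepsilon^{-4} \int_{\{y \in NS_x: \, |y| \leq \varepsilon\}} \langle \varphi,\iota \xi \rangle \, dy, \qquad \xi \in V_x \oplus W_x,
\end{equation}
and let
\[\TT \varphi = 4 \, P_+ D_{\hat{A}} D_{\hat{A}}^* \varphi + \iota \iota^\dagger \varphi.\]
Since $|\iota \xi| \leq C \varepsilon^2 \rho^{-3} \, |\xi|$, we have $|\iota^\dagger \varphi| \leq C \varepsilon^{-1-\nu} \, \|\varphi\|_\nu$ and
\begin{equation}
\label{penalty}
|\iota \iota^\dagger \varphi| \leq C \, (\varepsilon/\rho)^{1-\nu} \, \rho^{-2-\nu} \, \|\varphi\|_\nu.
\end{equation}
Fix $n > 8/(1-\gamma)$, so that $W^{2,n} \subset \CC^{1,\gamma}$.

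\begin{lemma}
\label{gradient}
For $\varphi \in W^{2,n}$ we have $\|\nabla_{\hat{A}} \varphi\|_{1+\nu} \leq C \, (\|\TT \varphi\|_{2+\nu} + \|\varphi\|_\nu)$.
\end{lemma}

\begin{proof}
Consider the ball of radius $c \, \rho(p)$ about a point $p$, where $c > 0$ is small and fixed. If $r(p) > 3r_0$, then $\hat{A}$ is trivial on this ball. Otherwise, use an $SU(2)$-frame whose first vector belongs to a fixed finite family of smooth local sections of $NS$. In this frame, $z$ and $\mu$ are bounded in $\CC^{1,\gamma}$ and $\Gamma + \beta$ is bounded in $\CC^\gamma$. Dilate the ball to unit size. By the first expression in (\ref{connection}), the connection form of $\hat{A}$ is then bounded in $\CC^\gamma$. In view of (\ref{symbol}), the rescaled operator $4 \, P_+ D_{\hat{A}} D_{\hat{A}}^*$ takes the form
\[Lu = -\partial_i(a^{ij} \, \partial_j u + b^i u) + c^i \, \partial_i u + c^0 u.\]
Here $a^{ij}$ is scalar and uniformly elliptic, $a^{ij}$ and $b^i$ are bounded in $\CC^\gamma$, and $c^i$ and $c^0$ are bounded. Such operators satisfy the interior estimate
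\[\|u\|_{\CC^{1,\gamma}(B_{1/2})} \leq C \, (\|Lu\|_{L^\infty(B_1)} + \|u\|_{L^\infty(B_1)}).\]
This is \cite[Theorem 8.32]{GT}, whose proof is unchanged when the lower order coefficients are matrices. Scaling back and using (\ref{penalty}) gives the lemma.
\end{proof}

\begin{proposition}
\label{inverse}
Assume that $H_+^2(M) = 0$ and that $\varepsilon$ is sufficiently small. For every continuous $\psi$, the equation $\TT \varphi = \psi$ has a unique solution $\varphi \in W^{2,n}$, and
\[\|\varphi\|_\nu + \|\nabla_{\hat{A}} \varphi\|_{1+\nu} \leq C \, \|\psi\|_{2+\nu}.\]
\end{proposition}

\begin{proof}
The connection $\hat{A}$ is of class $\CC^{1,\gamma}$. By (\ref{symbol}), $\TT: W^{2,n} \to L^n$ is a compact perturbation of the isomorphism $\nabla_{\hat{A}}^* \nabla_{\hat{A}} + 1$, so it is Fredholm of index zero. By Lemma \ref{gradient}, it is therefore enough to prove that $\|\varphi\|_\nu \leq C \, \|\TT \varphi\|_{2+\nu}$.

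Assume not. Then there are numbers $\varepsilon_j \to 0$, glueing data satisfying (\ref{bounds}), and forms $\varphi_j$ with $\|\varphi_j\|_\nu = 1$ and $\|\TT \varphi_j\|_{2+\nu} \to 0$. Let the supremum defining $\|\varphi_j\|_\nu$ be attained at $p_j$. Put $\rho_j = \varepsilon_j + r(p_j)$, and let $x_j$ be a point of $S$ nearest to $p_j$. In each case below we use a gauge in which the connection forms converge locally uniformly. By Lemma \ref{gradient}, a subsequence of the normalized forms $\varphi_j$ then converges locally uniformly and weakly in $W_{\text{loc}}^{1,2}$, which suffices to pass to the limit in the weak form of the equation. The limit is non-zero by the choice of $p_j$. Up to a subsequence, one of the following cases occurs.

(i) The ratio $\rho_j/\varepsilon_j$ is bounded. Dilate by $\varepsilon_j^{-1}$ about $x_j$, and use the $SU(2)$-frames from Lemma \ref{gradient}. The rescaled structures converge to the flat structure on $E \oplus E^\perp$. By (\ref{bounds}), a subsequence of the glueing data converges in $\CC_{\text{loc}}^1$ to constants, with $\lambda > 0$. Hence $\hat{A}$ converges to $B$, while $\varepsilon_j \iota$ and $\varepsilon_j \iota^\dagger$ converge to the maps $\iota$ and $\iota^\dagger$ of Section 2. The limit of $\varepsilon_j^\nu \, \varphi_j$ contradicts Proposition \ref{liouville}.

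(ii) The ratio $\rho_j/\varepsilon_j$ tends to infinity. Use the trivialization given by $z/|z|$. If $\rho_j$ is bounded away from zero, take the limit of $\varphi_j$ on $M \setminus S$. If $\rho_j \to 0$, dilate by $\rho_j^{-1}$ about $x_j$ and take the limit of $\rho_j^\nu \, \varphi_j$ on $\RR^8 \setminus E$. By Lemma \ref{curvature} and (\ref{penalty}), the connection form and the term $\iota \iota^\dagger \varphi_j$ disappear in either limit. We obtain $\varphi \neq 0$ with
\[P_+ dd^* \varphi = 0, \qquad |\varphi| \leq r^{-\nu},\]
where $r$ is the distance from $S$ or from $E$. Cutting off a test form at $r = \tau$ causes an error $O(\tau^{4-2-\nu})$. So the equation holds across $\{r = 0\}$ in the sense of distributions, and $\varphi$ is smooth. On $\RR^8$, the form $\varphi$ is harmonic by (\ref{symbol}), so it vanishes by (\ref{mean}). On $M$, integration by parts gives $d^* \varphi = 0$. Then $\varphi$ is orthogonal to the image of $P_+ d$, so it vanishes because $H_+^2(M) = 0$. Both conclusions contradict $\varphi \neq 0$.
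\end{proof}

\section{The nonlinear equation and the balancing condition}

\begin{proposition}
\label{nonlinear}
Assume that $H_+^2(M) = 0$ and $\varepsilon \leq \varepsilon_0(K)$. There is a form $\varphi$ of class $\CC^{2,\gamma}$ with
\begin{equation}
\label{size}
\|\varphi\|_\nu + \|\nabla_{\hat{A}} \varphi\|_{1+\nu} \leq C \, \varepsilon^2
\end{equation}
such that $\tilde{A} = \hat{A} + D_{\hat{A}}^* \varphi$ satisfies $4 \, P_+ F_{\tilde{A}} = -\iota \, (\Xi_0 + \iota^\dagger \varphi)$.
\end{proposition}

\begin{proof}
Given a continuous $\psi$, let $\varphi = \TT^{-1} \psi$ and $a = D_{\hat{A}}^* \varphi$. By the definitions of $R$ and $\TT$,
\[4 \, P_+ F_{\hat{A}+a} = -\iota \, (\Xi_0 + \iota^\dagger \varphi) + R + \psi + 4 \, P_+(a \wedge a).\]
We therefore seek a fixed point of $\Phi(\psi) = -R - 4 \, P_+(a \wedge a)$. Propositions \ref{error} and \ref{inverse} give $\|R\|_{2+\nu} \leq C \varepsilon^2$ and $\|a\|_{1+\nu} \leq C \, \|\psi\|_{2+\nu}$. As $\rho \geq \varepsilon$, we also have
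\[\|a \wedge a'\|_{2+\nu} \leq C \, \varepsilon^{-\nu} \, \|a\|_{1+\nu} \, \|a'\|_{1+\nu}.\]
Thus $\|\Phi(0)\|_{2+\nu} \leq C \varepsilon^2$, and $\Phi$ has Lipschitz constant at most $C \varepsilon^{1-\nu}$ on the ball $\{\|\psi\|_{2+\nu} \leq \varepsilon\}$. For small $\varepsilon$, it has a unique fixed point $\psi$ in this ball, and $\|\psi\|_{2+\nu} \leq C \varepsilon^2$. This implies (\ref{size}). Finally, $\varphi \in \CC^{1,\gamma}$ gives $\psi = \Phi(\psi) \in \CC^\gamma$, so $\varphi \in \CC^{2,\gamma}$ by Schauder theory.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\nu = 1 - \gamma - \delta$. For $\varepsilon \leq \varepsilon_0(K)$, let $\varphi$ and $\tilde{A}$ be as constructed above, and define
\[\Xi_\varepsilon(v,\lambda,J,\omega) = \Xi_0(v,\lambda,J,\omega) + \iota^\dagger \varphi.\]
Then (\ref{reduction}) holds, so $\tilde{A}$ is an instanton exactly when $\Xi_\varepsilon(v,\lambda,J,\omega) = 0$. Moreover,
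\[|\tilde{A} - A| \leq |f \beta| + |D_{\hat{A}}^* \varphi| \leq C \, \varepsilon^2 \rho^{-2}.\]
This gives (ii).

To prove (i), we work on $\{r \leq \varepsilon\}$ in the frames from Lemma \ref{gradient}. There the connection form is $O(\varepsilon^{-1})$, so (\ref{size}) gives $|\varphi| + \varepsilon \, |\partial \varphi| \leq C \varepsilon^{2-\nu}$. The coefficients of $\iota$ contain no derivatives of the glueing data, and satisfy $|\iota| + \varepsilon \, |\partial \iota| \leq C \varepsilon^{-1}$. Differentiating under the integral in (\ref{adjoint}), we obtain
\[|\iota^\dagger \varphi| + \varepsilon \, |\nabla \iota^\dagger \varphi| \leq C \, \varepsilon^{1-\nu}.\]
By interpolation, $\|\iota^\dagger \varphi\|_{\CC^\gamma(S)} \leq C \varepsilon^{1-\nu-\gamma} = C \varepsilon^\delta$.

It remains to fix a convention for large $\varepsilon$. We may restrict $K$ to the positive integers and assume that $\varepsilon_0(K)$ is decreasing. Given glueing data, let $K_*$ be the least $K$ for which (\ref{bounds}) holds. We use the definition above if $\varepsilon \leq \varepsilon_0(K_*)$, and otherwise let $\Xi_\varepsilon$ be a fixed smooth section which is not identically zero. In the latter case (ii) is vacuous. Also $\varepsilon > \varepsilon_0(K)$ for every $K$ as in (\ref{bounds}), so (i) holds after increasing $C$.
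\end{proof}

\section{Discussion}

We close with two comparisons with \cite{Br1}, neither of which is needed for the proof.

The first concerns the norm in which $\tilde{A}$ is close to $A$. In \cite[Proposition 5.1]{Br1} the difference is $O(\varepsilon^{2-\nu-\gamma})$ in the weighted H\"older space $\CC_{2+\nu}^{1,\gamma}(M)$. Here the norm of $\CC_k^{l,\gamma}(M)$ is the supremum over $p$ of $\rho(p)^k$ times the $\CC^{l,\gamma}$-norm on the dilated ball in Lemma \ref{gradient}. Our solution obeys this bound as well. The proof of that lemma shows that $\varphi$ is $O(\varepsilon^2)$ in $\CC_\nu^{1,\gamma}(M)$. The error terms in Proposition \ref{error} are built from fixed smooth tensors vanishing to the stated order along $S$, from $z$ and $\mu$, and from the glueing data and their first derivatives. Hence $R$ is $O(\varepsilon^2)$ in $\CC_2^\gamma(M)$. Similarly, $F_{\hat{A}}$ is bounded in $\CC_2^\gamma(M)$ by Lemma \ref{curvature}. For $a = D_{\hat{A}}^* \varphi$ we have
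\[4 \, P_+ D_{\hat{A}} a = -R - 4 \, P_+(a \wedge a) - \iota \iota^\dagger \varphi,\]
while $D_{\hat{A}}^* a$ is a contraction of $[F_{\hat{A}},\varphi]$. Both are $O(\varepsilon^2)$ in $\CC_{2+\nu}^\gamma(M)$. The Schauder estimate for the elliptic operator $(d^*,P_+ d)$ then shows that $a$ is $O(\varepsilon^2)$ in $\CC_{1+\nu}^{1,\gamma}(M)$. Adding $f \beta$, we obtain
\[\|\tilde{A} - A\|_{\CC_2^{1,\gamma}(M)} \leq C \, \varepsilon^2.\]

The second concerns the components $\alpha_{ik,l}$. Their index convention is not spelled out in \cite{Br1}, and interchanging the first two indices changes their sign. The following example checks our choice. Multiply the flat form $\Omega$ on $\RR^8$ by $e^{4x_1}$, and let $S = E$. The instanton equation is conformally invariant, so the basic instanton of Euclidean scale $\varepsilon$ is still an exact solution. Its glueing data have $v = 0$, $\theta = 0$ and $\lambda = e^{x_1}$. At the origin $\alpha(z) = P_+(e_1 \wedge z)$ for $z \in E^\perp$, so (\ref{splitting}) and (\ref{tensors}) give $t_0(h,z) = h_1 z - \frac{1}{4} \, hz$. By (\ref{splitting}), $\proj_V t_0(\cdot,z) = 0$ for all $z$. Hence $\Xi_0 = 0$, as expected.

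\end{document}
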